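# Polyharmonic orbits of polar actions and irreducible biharmonic submanifolds of round spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balado-Alves and Siffert computed the $r$-harmonic equation for principal orbits of diagonal cohomogeneity one metrics. We extend their theorem to polar actions of any cohomogeneity, including singular orbits. On the round sphere we show that the equation is variational, and we prove existence of non-minimal solutions. Every nontrivial, nontransitive polar action on a round sphere has a proper $r$-harmonic principal orbit for all $r\ge110$, and $110$ is optimal. If the cohomogeneity is at least $23$, the same holds for all $r\ge 2$. In particular, we obtain compact proper biharmonic submanifolds of round spheres with parallel mean curvature vector $H$ and non-parallel shape operator $A_H$.

## 1. Introduction

Let $M^m\subset N$ be a submanifold with tension field $\tau=mH$ and orthonormal frame $e_k$. Let $\Delta\geq0$ be the rough Laplacian, and let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $N$. For an integer $r\ge2$, Maeta's formulas [Ma] for the $r$-tension field can be written as

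$$\tau_r=\Delta^{r-1}\tau-\sum_kR(\Delta^{r-2}\tau,e_k)e_k-\sum_{i+j=r-3}\sum_kR(\nabla_{e_k}\Delta^i\tau,\Delta^j\tau)e_k ,\tag{1}$$

where $i,j\ge0$. The submanifold is *$r$-harmonic* (*biharmonic* if $r=2$) when $\tau_r=0$. It is *proper* if it is also non-minimal.

### Known results

Balado-Alves and Siffert [BS, Theorems 3.1 and 6.1] reduced $\tau_r=0$ to a scalar equation for principal orbits of a diagonal cohomogeneity one metric. They solved it in examples. By deforming the round metric of $S^7$, they made an orbit $SU(3)/T^2$ with three principal curvatures proper biharmonic. For $r=2$, the equation of a general hypersurface is due to Ou [Ou], and orbits of commutative Hermann actions were studied by Ohno, Sakai and Urakawa [OSU].

In the round sphere, the best results I know are the following.

* Proper biharmonic isoparametric hypersurfaces have at most two principal curvatures [IIU].
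* The $r$-harmonic isoparametric hypersurfaces were studied by Montaldo and Ratto [MR] and by Montaldo, Oniciuc and Ratto [MOR]. In particular, a family with six principal curvatures contains a proper one exactly when $r\ge110$.
* In higher codimension, Ohno [Oh] derived the biharmonic equation for orbits of isotropy representations of symmetric spaces. The proper solutions he found are products, coming from reducible representations.
* Proper biharmonic submanifolds with $\nabla^\perp H=0$ and $\nabla A_H=0$ were classified in [BO]. Locally they are minimal in a sphere of radius $1/\sqrt2$, or are products of two such submanifolds. Balmuş, Montaldo and Oniciuc [BMO] asked for an example with $\nabla^\perp H=0$ and $\nabla A_H\ne0$.

### New results

Let a compact Lie group $G$ act isometrically on a complete manifold $(N,g)$. Assume the action is *polar*: there is a complete immersed submanifold, called a section, that meets all orbits and meets them orthogonally. Cohomogeneity one actions are polar.

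Let $M=G\cdot p$ be any orbit. Let $\mathfrak v$ be the space of $G_p$-fixed normal vectors at $p$. We identify these with invariant normal fields, so that $\tau\in\mathfrak v$. Fix a bi-invariant metric $Q$ on $G$ and identify $\mathfrak n=\mathfrak g_p^\perp$ with $T_pM$ through the action fields $X^*$. As in [BS], define an $\operatorname{End}(\mathfrak n)$-valued function $P$ near $p$ by $g(X^*,Y^*)=Q(X,PY)$.

For $\xi,\eta\in\mathfrak v$, put $P_\xi=dP(\xi)$ and $P_{\xi\eta}=\operatorname{Hess}P(\xi,\eta)$ at $p$. The shape operators are $A_\xi=-\frac12P^{-1}P_\xi$. Set
$$J_{\xi\eta}=\tfrac12\left(A_\xi A_\eta+A_\eta A_\xi-P^{-1}P_{\xi\eta}\right).$$
Define endomorphisms $\mathcal B,\mathcal P$ of $\mathfrak v$ and a bilinear map $\mathcal K:\mathfrak v\times\mathfrak v\to\mathfrak v$ by
$$\langle\mathcal B\xi,\eta\rangle=\operatorname{tr}A_\xi A_\eta,\qquad \langle\mathcal P\xi,\eta\rangle=\tfrac12\operatorname{tr}P^{-1}P_{\xi\eta},\qquad\langle\mathcal K(\xi,\eta),\zeta\rangle=\operatorname{tr}A_\eta J_{\xi\zeta}.$$

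**Theorem 1.** *(a) Every orbit of a polar action satisfies $\tau_2=\mathcal P\tau-2(\operatorname{Ric}\tau)^\top$.*

*(b) Suppose that*
$$\operatorname{div}A_\xi=\operatorname{div}(A_\xi^2)=0\quad\text{for all }\xi\in\mathfrak v.\tag{D}$$
*Then for every $r\ge2$,*
$$\tau_r=\mathcal P\mathcal B^{r-2}\tau-\sum_{i+j=r-3}\mathcal K(\mathcal B^i\tau,\mathcal B^j\tau).$$
*Condition (D) holds if every $P_\xi$ commutes with $P$ at $p$. It also holds if $N$ has constant curvature.*

For a diagonal cohomogeneity one metric, $P$ and $\dot P$ commute. Write $\tau=\alpha\nu$ with $\nu$ the unit normal, and put $\beta=\operatorname{tr}A_\nu^2$. For $\alpha\neq0$, part (b) becomes
$$\tau_r=\beta^{r-3}\left[\tfrac12\beta\operatorname{tr}P^{-1}\ddot P-(r-2)\alpha\operatorname{tr}A_\nu J_{\nu\nu}\right]\tau .$$
This recovers Theorems 3.1 and 6.1 of [BS]. (The former uses the opposite sign convention for $\tau_2$.)

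In the remaining theorems, $G$ is compact and connected. It acts polarly on the unit sphere $S$ of a Euclidean space $V$, neither trivially nor transitively. The orbits are parametrized by the unit vectors of a closed Weyl chamber. A *stratum* is the family of orbits belonging to one relatively open face. These orbits have a common dimension $m$, which we assume positive. Put $B=\mathcal B/m$ and
$$\mu_r(h)=\frac{1+\sqrt{1+4(r-2)h}}2,\qquad \varphi_r(h)=\int_0^h\frac{dt}{2(1+\mu_r(t))}.$$

**Theorem 2.** *For an orbit in $S$, the following are equivalent:*

1. *it is $r$-harmonic;*
2. *$BH=\mu_r(|H|^2)\,H$;*
3. *it is a critical point, within its stratum, of*
$$F_r=\tfrac1m\log\operatorname{Vol}+\varphi_r(|H|^2).$$

*Moreover, $F_r\to+\infty$ at the boundary of the stratum.*

For non-minimal hypersurface orbits, condition 2 is the equation $|A|^4-m|A|^2=(r-2)m^2|H|^2$ of [MOR]. For $r=2$ it is Ohno's equation.

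Each stratum contains exactly one minimal orbit [HTST]. The main difficulty is to produce a different critical point.

**Theorem 3.** *Consider a stratum of $m$-dimensional orbits. If its closure contains an orbit of dimension at most $m/12$, then the stratum contains a proper $r$-harmonic orbit for every $r\ge2$. If its closure contains an orbit of dimension at most $5m/8$, the same holds for every $r\ge110$.*

**Theorem 4 (main theorem).** *Suppose that $r\ge110$, or that $r\ge2$ and the action on $S$ has cohomogeneity at least $23$. Then there is a proper $r$-harmonic principal orbit.*

*If $V$ is irreducible, there are at least two non-congruent ones, and they satisfy $\nabla^\perp H=0$ and $\nabla A_H\neq0$.*

*The number $110$ cannot be lowered.*

Taking $r=2$ answers the question of [BMO]. Principal orbits are isoparametric, so it also shows that the rigidity found in [IIU] does not persist in high codimension. I do not claim that $23$ is optimal.

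Finally, in higher codimension three principal curvatures occur without any deformation of the round metric.

**Theorem 5.** *Let $k\ge9$, and let $V$ be the space of traceless Hermitian matrices of size $2k+1$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$. For every $r\ge2$, some conjugation orbit in $S$ with eigenvalue multiplicities $(1,k,k)$ is proper $r$-harmonic. Its mean curvature vector is parallel. Its shape operator $A_H$ is non-parallel and has exactly three distinct eigenvalues.*

## 2. Proof of Theorem 1

We use two standard facts [PT, BCO]. Sections are totally geodesic. If $\Sigma$ is a section through $p$, then $G_p\cdot T_p\Sigma$ is the whole normal space of $M$ at $p$. Hence any $\xi\in\mathfrak v$ and any normal vector $\eta$ are tangent to a common section.

Action fields are orthogonal to that section along its whole extent, so $\langle\nabla_\xi X^*,\eta\rangle=0$. Invariance of $\xi$ gives $\nabla_{X^*}\xi=\nabla_\xi X^*$. Therefore
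$$\nabla^\perp\xi=0,\qquad \nabla_\xi X^*=-A_\xi X,\qquad \Delta\xi=\mathcal B\xi+\operatorname{div}A_\xi .\tag{2}$$
In the last identity we used that the normal part of $\Delta\xi$ is invariant, so it lies in $\mathfrak v$.

The Killing identity $\nabla^2_{\xi,\eta}X^*=R(\xi,X^*)\eta$ gives, for $\xi,\eta\in\mathfrak v$,
$$\tfrac12\operatorname{Hess}|X^*|^2(\xi,\eta)=\langle A_\xi X,A_\eta X\rangle-\langle R(\xi,X)X,\eta\rangle .$$
Thus $\langle J_{\xi\eta}X,X\rangle=\langle R(\xi,X)X,\eta\rangle$. Consider the invariant fields
$$\mathcal R\xi=\sum_kR(\xi,e_k)e_k,\qquad K(\xi,\eta)=\sum_kR(\xi,A_\eta e_k)e_k.$$
Taking traces in an eigenbasis of $A_\eta$, we get
$$(\mathcal R\xi)^\perp=(\mathcal B-\mathcal P)\xi,\qquad K(\xi,\eta)^\perp=\mathcal K(\xi,\eta).\tag{3}$$

Let $A=A_\xi$, and let $T$ be $\mathrm{Id}$ or $A$. For tangent $X$, the Codazzi equation gives
$$\sum_k\langle R(\xi,Te_k)e_k,X\rangle=-\sum_k\langle(\nabla_{e_k}A)Te_k,X\rangle+\operatorname{tr}(T\nabla_XA).$$
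The last term vanishes because $\operatorname{tr}A$ and $\operatorname{tr}A^2$ are constant. Hence
$$(\mathcal R\xi)^\top=-\operatorname{div}A,\qquad K(\xi,\xi)^\top=A\operatorname{div}A-\operatorname{div}(A^2).\tag{4}$$
For normal $\eta$, the vector $R(\xi,\eta)\eta$ is tangent to a section, hence normal to $M$. So $(\mathcal R\xi)^\top=(\operatorname{Ric}\xi)^\top$. Part (a) now follows from $\tau_2=\Delta\tau-\mathcal R\tau$.

Assume (D). Then $\Delta^j\tau=\mathcal B^j\tau$ by (2), and the last sum in (1) equals $\sum_{i+j=r-3} K(\mathcal B^j\tau,\mathcal B^i\tau)$. This involves only the symmetric part of $K$, which is normal by (4). Formula (3) then gives the formula in (b).

In constant curvature, $\mathcal R\xi$ and $K(\xi,\xi)$ are normal, so (4) implies (D).

Suppose instead that $P_\xi$ commutes with $P$. Let $T=A_\xi$ or $A_\xi^2$. Choose a $g$-orthonormal basis of $\mathfrak n$ consisting of common eigenvectors of $P$ and $T$. Let $E$ be one of them, with $TE=tE$. Using the connection of $M$, invariance of $T$ gives
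$$(\nabla_{E^*}T)E^*=(t-T)\nabla_{E^*}E^*\quad\text{at }p.$$
As in [BS], we have $\langle\nabla_{E^*}E^*,X^*\rangle=\pm Q([E,X],PE)=0$. Summing over the basis gives $\operatorname{div}T=0$. ∎

## 3. The variational principle

### Root data

By Dadok's theorem [D], the orbits of $G$ are those of the isotropy representation of a symmetric space, possibly with a trivial summand added. We replace the action by that one and use its standard description [BCO, Oh].

Let $\mathfrak a\subset V$ be a linear section, of dimension $n\ge2$. The cohomogeneity on $S$ is $n-1$. The representation is irreducible exactly when its restricted root system is irreducible and spans $\mathfrak a$.

Normalize the positive roots to unit length, adding the multiplicities of proportional roots. This gives a set $\Phi\subset\mathfrak a$ with multiplicities $m_\alpha$ that are invariant under the Weyl group $W$. Write $\alpha(x)=\langle\alpha,x\rangle$.

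Let $C$ be a relatively open face of the closed chamber, with linear span $\mathfrak c$. Let $\Phi_C$ be the set of roots that are positive on $C$. For $x\in C\cap S$ the following hold.

* The orbit has dimension $m=\sum_{\Phi_C}m_\alpha$, and $\mathfrak v=\mathfrak c\cap x^\perp$.
* Its tangent space is an orthogonal sum of spaces of dimension $m_\alpha$, for $\alpha\in\Phi_C$. On the space belonging to $\alpha$ we have $A_\xi=-\alpha(\xi)/\alpha(x)$ for $\xi\in\mathfrak v$.
* Its volume is a constant multiple of $e^{m\ell(x)}$, where
$$\ell(x)=\frac1m\sum_{\alpha\in\Phi_C}m_\alpha\log\alpha(x).$$

For functions on $C$, the symbols $\nabla$ and $D^2$ denote Euclidean derivatives in $\mathfrak c$. The vector $\sum_{\Phi_C}m_\alpha\alpha/\alpha(x)$ is fixed by the reflections that fix $C$. It therefore lies in $\mathfrak c$ and equals $m\nabla\ell(x)$. Note that $\langle\nabla\ell,x\rangle=1$.

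On $C\cap S$ we obtain
$$H=x-\nabla\ell,\qquad h:=|H|^2=|\nabla\ell|^2-1,\qquad\langle B\xi,\eta\rangle=-D^2\ell(\xi,\eta).\tag{5}$$
The strictly concave function $\ell-|x|^2/2$ has a unique critical point $x_0\in C$, its maximum. This point satisfies $\nabla\ell(x_0)=x_0$ and $|x_0|=1$, and it gives the unique minimal orbit of the stratum. Dropping an additive constant, we write $F_r=\ell+\varphi_r(h)$.

### Proof of Theorem 2

In the unit sphere, $\mathcal R\xi=m\xi$ and $\mathcal K(\xi,\eta)=\langle\tau,\eta\rangle\xi$. Theorem 1 therefore gives $\tau_r=m^rf(B)H$, where
$$f(t)=t^{r-1}-t^{r-2}-\sum_{j=0}^{r-3}c_jt^{r-3-j},\qquad c_j=\langle B^jH,H\rangle .$$

Conditions 1 and 2 both hold if $H=0$, so let $H\ne0$. The operator $B$ is symmetric and nonnegative. Since $\operatorname{tr}A_H=mh>0$, we have $BH\neq0$, and so all $c_j$ are positive.

It follows that $f(0)<0$ and that $f(t)/t^{r-1}$ is strictly increasing for $t>0$. So $f$ has exactly one nonnegative root. Consequently $f(B)H=0$ forces $BH=\mu H$ for some $\mu>0$. Whenever $BH=\mu H$ with $\mu>0$, we have $c_j=\mu^jh$, and so
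$$f(B)H=\mu^{r-3}\left(\mu^2-\mu-(r-2)h\right)H.$$
This proves that 1 and 2 are equivalent.

By (5), the restriction of $\ell$ to $C\cap S$ has gradient $-H$ and Hessian $-(B+1)$. Hence $\operatorname{grad}h=2(B+1)H$, and
$$\operatorname{grad}F_r=-H+\frac{(B+1)H}{1+\mu_r(h)}=\frac{BH-\mu_r(h)H}{1+\mu_r(h)}.$$
So 2 and 3 are equivalent.

Finally, let $\delta=\min_{\Phi_C}\alpha(x)$. Then $\ell\ge\log\delta$, and
$$\sqrt{1+h}=|\nabla\ell|\ge\langle\nabla\ell,x_0\rangle\ge c/\delta$$
for a constant $c>0$. Since $\varphi_r(h)$ grows at least like a positive multiple of $\sqrt h$, we get $F_r\to+\infty$ as $\delta\to0$. ∎

In particular, $F_r$ attains its minimum on $C\cap S$. A minimizer is proper $r$-harmonic as soon as
$$\inf F_r<F_r(x_0)=\ell(x_0).\tag{6}$$
Since $\varphi_r$ is nonincreasing in $r$, inequality (6) for one value of $r$ implies it for all larger values.

## 4. A comparison estimate

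Let $p$ be a unit vector in $\overline C\setminus C$ whose orbit is minimal or is a point. Let $\varepsilon m$ be the dimension of this orbit, so that $0\le\varepsilon<1$. Split $\ell=\ell_1+\ell_2$, where $\ell_1$ contains the terms with $\alpha(p)=0$. Minimality of $G\cdot p$ says that
$$\nabla\ell_2(p)=\varepsilon p.\tag{7}$$

**Lemma 6.** *On $C$ we have $|\nabla\ell_1|\le|\nabla\ell|$.*

*Proof.* Let $\Theta$ be either $\Phi$ or $\{\alpha\in\Phi:\alpha(p)=0\}$. For regular $x\in\mathfrak a$ there is the classical identity
$$\Big|\sum_{\alpha\in\Theta}\frac{m_\alpha\alpha}{\alpha(x)}\Big|^2=\sum_{\alpha\in\Theta}\frac{m_\alpha^2}{\alpha(x)^2}.$$
To see it, multiply the sum of the cross terms by $\prod_\Theta\alpha(x)$. The result is a polynomial of degree $|\Theta|-2$ that is odd under every reflection in $\Theta$. It is thus divisible by $\prod_\Theta\alpha(x)$, and so it vanishes. The same identity holds for $\Phi_0=\Phi\setminus\Phi_C\subset\Theta$.

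Put $v(x)=\sum_{\Theta\setminus\Phi_0}m_\alpha\alpha/\alpha(x)$. Subtracting the two identities gives
$$|v|^2=\sum_{\alpha\in\Theta\setminus\Phi_0}\frac{m_\alpha^2}{\alpha(x)^2}-2\sum_{\beta\in\Phi_0}m_\beta\frac{\langle\beta,v\rangle}{\beta(x)}.$$
The field $v$ is smooth near $C$ and equivariant under the reflection in each $\beta\in\Phi_0$. So $\langle\beta,v\rangle$ vanishes on $\beta^\perp$. As $x$ approaches a point of $C$, the last quotient therefore tends to $\partial_\beta\langle\beta,v\rangle$. Hence, on $C$,
$$|v|^2=\sum_{\alpha\in\Theta\setminus\Phi_0}\frac{m_\alpha^2+2m_\alpha\sum_{\beta\in\Phi_0}m_\beta\langle\alpha,\beta\rangle^2}{\alpha(x)^2}.$$
Each summand is positive and does not depend on $\Theta$. The two choices of $\Theta$ give $v=m\nabla\ell$ and $v=m\nabla\ell_1$, and the lemma follows. ∎

The next bound depends on the action only through $\varepsilon$.

**Proposition 7.** *Let $s>0$, and let $q\ge0$ solve $q(q+s)=\varepsilon$. Then $\inf F_r-\ell(x_0)\le\Psi_r(\varepsilon,s)$, where*
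$$\Psi_r(\varepsilon,s)=\varepsilon\operatorname{arsinh}\frac s{\sqrt{2\varepsilon}}+\frac{q^2}4-\frac12\log(1+s^2+sq)+\varphi_r\big((1-\varepsilon)s^2\big).$$
*For $\varepsilon=0$ the first term is read as $0$.*

*Proof.* For $t\ge0$, let $x=x(t)\in C$ maximize
$$\ell(x)-\tfrac12|x|^2+t\langle p,x\rangle .$$
This function has Hessian at most $-\mathrm{Id}$. It tends to $-\infty$ at the boundary of $C$ and at infinity. So $x(t)$ exists, is unique and is smooth in $t$. It satisfies
$$x(0)=x_0,\qquad \nabla\ell(x)=x-tp.$$
Write $x=ap+y$ with $y\perp p$. Then $a-t=\langle\nabla\ell,p\rangle\ge0$, with strict inequality if $\varepsilon>0$. From $\langle\nabla\ell,x\rangle=1$ we get
$$|x|^2=1+ta,\qquad|y|^2=1-a(a-t).\tag{8}$$
Since the roots in $\ell_1$ vanish at $p$, we also have $\langle\nabla\ell_1(x),y\rangle=1-\varepsilon$.

*Lower bound for $a$.* Concavity of $\ell_2$ along the segment from $ap$ to $x$, together with (7), gives
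$$\langle\nabla\ell_2(x),y\rangle\le\langle\nabla\ell_2(ap),y\rangle=0.$$
(If $\varepsilon=0$, then $\ell_2=0$.) Hence
$$|y|^2=\langle\nabla\ell(x),y\rangle\le1-\varepsilon.\tag{9}$$
By (8), $a(a-t)\ge\varepsilon$. In particular, $a(s)\ge s+q$.

*Upper bound for $a$.* By the Cauchy–Schwarz inequality and Lemma 6,
$$1-\varepsilon\le|y|\,|\nabla\ell|=|y|\sqrt{|y|^2+(a-t)^2}\le|y|^2+\tfrac12(a-t)^2=1-\tfrac12(a^2-t^2).$$
Thus $a(t)\le\sqrt{t^2+2\varepsilon}$.

*Volume.* Using (8),
$$\frac d{dt}\ell(x(t))=\langle x-tp,x'\rangle=\tfrac12(ta)'-ta'=a-\tfrac12(ta)'.$$
Integrating and applying the upper bound for $a$,
$$\ell(x(s))-\ell(x_0)\le\varepsilon\operatorname{arsinh}\frac s{\sqrt{2\varepsilon}}+\frac s2\left(\sqrt{s^2+2\varepsilon}-a(s)\right).$$
We have $s^2+2\varepsilon=(s+q)^2+q^2$ and $a(s)\ge s+q$. So the last term is at most $q^2/4$.

Now evaluate $F_r$ at $\hat x=x(s)/|x(s)|$. By (8),
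$$\ell(\hat x)=\ell(x(s))-\tfrac12\log(1+sa(s))\le\ell(x(s))-\tfrac12\log(1+s^2+sq).$$

*Mean curvature.* By (5), homogeneity and (9), with $x=x(s)$,
$$h(\hat x)=|x|^2|\nabla\ell(x)|^2-1=|x\wedge\nabla\ell(x)|^2=s^2|y|^2\le(1-\varepsilon)s^2 .$$
Since $\varphi_r$ is increasing in $h$, the proposition follows. ∎

### Proof of Theorem 3

If the small orbit has positive dimension, replace it by the minimal orbit of its own stratum. Proposition 7 then applies with $\varepsilon\le1/12$ or $\varepsilon\le 5/8$, respectively. To prove (6), it suffices to show
$$\Psi_2(\varepsilon,\tfrac{11}{12})<0\ \text{ for }\varepsilon\le\tfrac1{12},\qquad\Psi_{110}(\varepsilon,6)<0\ \text{ for }\varepsilon\le\tfrac58 .$$

Both functions are continuous at $\varepsilon=0$. For $\varepsilon>0$ put $z=s/\sqrt{2\varepsilon}$. Since $\partial_\varepsilon q=1/(s+2q)$,
$$\partial_\varepsilon\Psi_r\ge\operatorname{arsinh}z-1-s^2\varphi_r'\big((1-\varepsilon)s^2\big).$$
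In both ranges $z>2.2$, so $\operatorname{arsinh}z>3/2$. In the first range $s^2\varphi_2'<1/4$. In the second, $(1-\varepsilon)s^2\ge27/2$, so $\mu_{110}>38$ and $s^2\varphi_{110}'<36/78$. Both functions therefore increase with $\varepsilon$, and only the right endpoints need checking.

Integration gives $\varphi_2(h)=h/4$ and, for $r>2$,
$$\varphi_r=\frac1{r-2}\left(\mu_r-1-\frac32\log\frac{1+\mu_r}2\right).$$
At the first endpoint $q=1/12$, and
$$\begin{aligned}\Psi_2(\tfrac1{12},\tfrac{11}{12})&=\tfrac1{12}\operatorname{arsinh}\tfrac{11\sqrt6}{12}+\tfrac1{576}-\tfrac12\log\tfrac{23}{12}+\tfrac{1331}{6912}\\&<0.1291+0.0018-0.3252+0.1926<0 .\end{aligned}$$
At the second endpoint $0.1<q<0.103$ and $\mu_{110}(27/2)=(1+\sqrt{5833})/2$. Bounding the four terms in order,
$$\Psi_{110}(\tfrac58,6)<1.489+0.003-1.813+0.308<0 .$$
This proves (6), and with it the theorem. ∎

## 5. Proof of the main theorem

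We need two facts about irreducible representations. The spectrum in the first is familiar from Calogero–Moser equilibria [CS]. Its proof uses invariant polynomials in the manner of [LT].

**Lemma 8.** *If $V$ is irreducible and $C$ is the open chamber, then $x_0$ is a nondegenerate local minimum of $F_r$.*

*Proof.* Let $I_1,\dots,I_n$ be basic homogeneous $W$-invariants. They are local coordinates on $C$. By irreducibility, their degrees satisfy $2=d_1<d_2\le\dots\le d_n$. The vector field $Z=\nabla\ell-x$ vanishes at $x_0$, and
$$ZI_j=-d_jI_j+\frac1m\sum_\alpha m_\alpha\frac{\partial_\alpha I_j}{\alpha(x)} .$$
The sum is an invariant polynomial of degree $d_j-2$. It is therefore a polynomial in the $I_i$ with $i<j$.

So the linearization $D^2\ell-\mathrm{Id}$ of $Z$ at $x_0$ is triangular in these coordinates, with eigenvalues $-d_j$. The radial direction has eigenvalue $-2$. By (5), the eigenvalues of $B$ are $d_j-1\ge2$ for $j\ge2$. Since $\varphi_r'(0)=1/4$,
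$$\operatorname{Hess}F_r(x_0)=-(B+1)+\tfrac12(B+1)^2=\tfrac12(B^2-1)>0.\qquad∎$$

**Lemma 9.** *If $V$ is irreducible, every non-minimal orbit in $S$ has $\nabla^\perp H=0$ and $\nabla A_H\ne0$.*

*Proof.* The first claim is contained in (2).

If $A_H=\kappa\,\mathrm{Id}$, then $\alpha(H+\kappa x)=0$ for every root. The roots span $\mathfrak a$ and $H\perp x$, so $H=0$. Hence $A_H$ has at least two eigenvalues.

Suppose $\nabla A_H=0$. An eigendistribution $E$ and its complement $E^\perp$ are then nonzero, parallel and $G$-invariant. By the Ricci equation, $A_H$ commutes with all shape operators. So the second fundamental form of the orbit in $V$ vanishes on $E\times E^\perp$.

Apply Moore's lemma [Mo] to the corresponding de Rham splitting of the universal cover. It shows that the vectors of $E$ and those of $E^\perp$ span orthogonal subspaces of $V$. Both subspaces are nonzero and $G$-invariant, which contradicts irreducibility. ∎

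### Proof of Theorem 4

Let $m$ be the principal orbit dimension. Let $\varepsilon m$ be the least dimension of an orbit in $S$. Every orbit lies in the closure of the principal stratum. Recall that cohomogeneity at least $23$ means $n\ge24$.

**Irreducible representations with $n\ge3$.** The dimension of $G\cdot p$ is the total multiplicity of the positive roots that do not vanish at $p$. We choose $p$ on an edge of the chamber.

* *Type $A_n$.* The subsystem $A_{n-1}$ gives $\varepsilon\le2/(n+1)$.
* *Types $B_n,C_n,BC_n,D_n$.* Let $m_1$ be the multiplicity of $e_i\pm e_j$. Let $m_2\ge0$ be the total multiplicity of $e_i$ and $2e_i$. The point $p=e_1$ gives
$$\varepsilon\le\frac{2(n-1)m_1+m_2}{n(n-1)m_1+nm_2}\le\frac2n.$$
For $n=3$, the orbits in the directions $e_1$ and $e_1+e_2+e_3$ have dimensions $4m_1+m_2$ and $3m_1+3m_2$. Since $3(4m_1+m_2)+2(3m_1+3m_2)=3m$, we get $\varepsilon\le3/5$.
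* *Types $E_6,E_7,E_8$.* The subsystems $D_5,E_6,E_7$ give $\varepsilon\le16/36$, $27/63$ and $57/120$, respectively.
* *Type $F_4$.* With $m_1,m_2$ the two multiplicities, $m=12(m_1+m_2)$. The subsystems $B_3$ and $C_3$ give orbits of dimensions $6m_1+9m_2$ and $9m_1+6m_2$. Averaging gives $\varepsilon\le5/8$.

Thus $\varepsilon\le5/8$ in all cases, and $\varepsilon\le1/12$ if $n\ge24$. By the proof of Theorem 3, a minimizer $x_1$ of $F_r$ satisfies $F_r(x_1)<F_r(x_0)$.

The function $F_r$ is proper and bounded below on $C\cap S\cong\mathbb R^{n-1}$. By Lemma 8, $x_0$ is a strict local minimum. The mountain pass theorem [St, Chapter II] therefore gives a critical point $x_2$ with $F_r(x_2)>F_r(x_0)$.

Both $x_1$ and $x_2$ give proper $r$-harmonic orbits. These are not congruent, because $F_r$ is determined by the volume and $|H|$.

**Irreducible representations with $n=2$.** This is the hypersurface case of [MOR]. We include the short computation. Let $\theta$ be the angle from a wall, so that $h=\ell'(\theta)^2$ and $B=-\ell''(\theta)-1$.

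For types $A_2$ and $G_2$, put $g=3$ and $g=6$, respectively. All multiplicities are equal, so $\ell=g^{-1}\log\sin g\theta$ up to a constant. Then $h=\cot^2g\theta$ and $B=g-1+gh$. The equation $B^2-B=(r-2)h$ becomes
$$9h^2+(11-r)h+2=0\quad\text{or}\quad36h^2+(56-r)h+20=0 .$$
Each has two distinct positive roots for $r\ge110$. The second has no positive root for $r\le109$, which proves that $110$ is optimal.

For types $B_2$ and $BC_2$ we may write
$$\ell=\tfrac u2\log\sin2\theta+\tfrac{1-u}2\log\cos2\theta+\text{const},\qquad \tfrac12\le u<1.$$
At $\cot2\theta=2$ we have $\ell'\ge3/4$ and $B=3+3\ell'\le7\ell'$. So $B^2-B-(r-2)h$ is negative there when $r\ge51$. It is positive at the minimal orbit, where $B=3$. It is also positive as $\theta\to0$, where $B$ and $h$ both have order $\theta^{-2}$. This gives two zeros with $\ell'>0$. They have different values of $|H|$, since $\ell'$ is strictly decreasing.

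Lemma 9 completes the irreducible case.

**Reducible representations.** If there is a nonzero fixed vector, then $\varepsilon=0$ and Theorem 3 applies. Otherwise the root system has at least two irreducible components. A unit vector in the component of least total multiplicity gives $\varepsilon\le1/2$. This settles $r\ge110$.

Now let $n\ge24$. Suppose there are exactly two components and they have equal total multiplicity. One of them has rank at least $12$, and so is classical. Then $\varepsilon\le\frac2{12}\cdot\frac12$, and Theorem 3 applies.

In the remaining case, the components can be divided into two groups of total multiplicities $m(1\pm\delta)/2$, with $0<\delta<1$. Let $x_\pm$ be the minimal unit points in the open chambers of the two groups. Then
$$x_0=\sqrt{\tfrac{1+\delta}2}\,x_++\sqrt{\tfrac{1-\delta}2}\,x_- .$$
At the classical product point $\hat x=(x_++x_-)/\sqrt2$ we have $h=\delta^2$, and
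$$F_2(\hat x)-\ell(x_0)=\tfrac14\left[\delta^2-(1+\delta)\log(1+\delta)-(1-\delta)\log(1-\delta)\right]<0 .$$
So (6) holds for every $r\ge2$. ∎

For example, type $A_{n-1}$ has $\varepsilon\le2/n$. The argument thus shows that for $n\ge24$ the round sphere $S^{n^2-2}\subset\mathfrak{su}(n)$ contains two non-congruent proper biharmonic adjoint orbits $SU(n)/T^{n-1}$.

## 6. Proof of Theorem 5

Let $\lambda_1>\lambda_2>\lambda_3$ be the eigenvalues of $x$, with multiplicities $(n_1,n_2,n_3)=(1,k,k)$. Over each of the three fields,
$$\ell=\frac1{k(k+2)}\sum_{i<j}n_in_j\log(\lambda_i-\lambda_j)+\text{const}.$$
The stratum is one-dimensional. Scale $x$ so that $\lambda_2-\lambda_3=1$ and $\lambda_1-\lambda_2=u$, and use the parameter $w=u(1+u)\in(0,\infty)$. Then
$$|x|^2=\frac{k(k+1+2w)}{2k+1},\qquad\ell\Big(\frac x{|x|}\Big)=\frac{\log w}{k+2}-\frac12\log(k+1+2w)+\text{const}.$$
The minimal orbit is therefore at $w_0=(k+1)/k$.

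By (5), the trace of $-D^2\ell$ on the plane $\mathfrak c$ equals $1+B$ at a unit vector. On this plane, the functional $\lambda_i-\lambda_j$ has squared norm $1/n_i+1/n_j$. Hence
$$1+B=\frac{|x|^2}{k(k+2)}\sum_{i<j}\frac{n_i+n_j}{(\lambda_i-\lambda_j)^2}=\frac{k+1+2w}{(k+2)(2k+1)}\left(2k+\frac{(k+1)(1+2w)}{w^2}\right).$$

At $w=w_0$ this equals $(5k+4)/(2k+1)>2$, so $B>1=\mu_r(0)$. At $w=3$ it equals
$$\frac{(k+7)(25k+7)}{9(k+2)(2k+1)}.$$
This is less than $2$ when $11k^2-92k-13>0$, which holds for $k\ge9$. So $B<1\le\mu_r(h)$ at $w=3$.

It follows that $B=\mu_r(h)$ for some $w\in(w_0,3)$. By Theorem 2, that orbit is proper $r$-harmonic.

The vectors $x$ and $H$ span $\mathfrak c$, and the three functionals $\lambda_i-\lambda_j$ are pairwise non-proportional on $\mathfrak c$. So the three eigenvalues $-\alpha(H)/\alpha(x)$ of $A_H$ are distinct. Lemma 9 gives the remaining claims. ∎

**Example.** For $k=9$ and $r=2$, the equation $B=1$ is
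$$18w^3-99w^2+110w+50=0 .$$
It has one root in $(2,3)$ and one in $(3,4)$, while $w_0=10/9$. Over $\mathbb R$, each of these roots gives a proper biharmonic embedding of the $99$-dimensional flag manifold $O(19)/(O(1)\times O(9)\times O(9))$ into the round sphere $S^{188}$.
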